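\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\et}{\eta}
\newcommand{\ld}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\ps}{\psi}
\newcommand{\rh}{\rho}
\newcommand{\om}{\omega}
\newcommand{\I}{\infty}
\newcommand{\Nz}{{\mathbb{Z}}_{\geq 0}}
\newcommand{\OP}[2]{{\mathcal{O}}_{#1}^{#2}}
\newcommand{\andeqn}{\qquad {\mbox{and}} \qquad}

\title[Uniqueness of Cuntz algebras on $L^p$ spaces]{A short proof
 of uniqueness for Cuntz algebras on $L^p$~spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
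Phillips proved that, for fixed $d \geq 2$ and $p \in [1, \I),$
all spatial representations of the Leavitt algebra $L_d$ on $L^p$~spaces
generate the same Banach algebra~$\OP{d}{p}.$
We give a short, self-contained proof.
One explicit sequence of isometries
asymptotically intertwines any such representation
with an amplification of any other.
The only property of spatial representations used
is that the generators form a row isometry.
The argument covers all $p \in [1, \I],$ including $p = 2.$
\end{abstract}

\maketitle

The Leavitt algebra $L_d$ goes back to~\cite{Lv}.
Cuntz~\cite{Cu} showed that its *-representations on Hilbert spaces
all generate the same C*-algebra~${\mathcal{O}}_d.$
In~\cite{Ph}, Phillips singled out a class of representations of $L_d$
on $L^p$~spaces, the spatial ones,
and proved the corresponding uniqueness theorem (Theorem~8.7 there):
if $\rh$ and $\ph$ are spatial representations for the same~$p,$
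then $\rh (a) \mapsto \ph (a)$ extends to an isometric isomorphism
$\overline{\rh (L_d)} \to \overline{\ph (L_d)}.$
The purpose of this paper is to give a simpler proof of that theorem
(Theorem~\ref{T:Main} below).

The proof in~\cite{Ph} has two stages.
A representation is first tensored with the bilateral shift
to make it ``free'' (Proposition~8.3).
A free representation is then compared with an arbitrary spatial one
(Proposition~8.6),
using a Rokhlin type lemma for measurable set transformations (Lemma~8.5),
a normal form for elements of~$L_d,$
and a truncation argument.
Both stages draw on a calculus of spatial partial isometries
and on Lamperti's theorem~\cite{Lp},
and the case $p = 2$ is left to Cuntz's theorem.
Corti\~{n}as and Rodr\'{\i}guez (Theorem~1.2 of~\cite{CR})
adapted this strategy to all simple Leavitt path algebras of countable graphs.
There is also a groupoid approach,
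which starts from the disintegration theorem
of Gardella and Lupini~\cite{GL}
and uses amenability and topological freeness; see~\cite{BKM}.
Gardella and Tinghammar~\cite{GT}
prove a Cuntz--Krieger uniqueness theorem for $L^p$ graph algebras
by means of the gauge action.
For graphs with cycles its conclusion is injectivity,
which in this setting is weaker than isometry.

Our proof has one stage and uses none of these tools.
For $p < \I,$ it consists of checking that,
for a suitable unit vector $\et$ depending on~$N,$
the average over words
\[
v_N \xi = N^{- 1 / p} \sum_{l (\af) < N}
     \rh (t_{\af}) \xi \otimes \ph (s_{\af}) \et
\]
is an isometry which intertwines $\rh$ and $1 \otimes \ph$
on the generators, up to an error of $(2 / N)^{1 / p}.$
The error comes from the two end terms of a telescoping sum.

The ingredients have precedents.
The closest is the isometry in the proof of Proposition~8.6 of~\cite{Ph},
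which is a sum of the same tensors,
but with $\xi$ first cut down by a partition of the measure space
that freeness provides.
We put scalar weights in place of these cutoffs,
and this is what makes freeness and truncation unnecessary.
Weights of this kind are the usual F{\o}lner device for~${\mathbb{Z}},$
used also in Proposition~8.3 of~\cite{Ph}.
With them, $v_N$ is a finite analog of Popescu's
noncommutative Poisson kernel for row contractions on Hilbert space~\cite{Po}.
The vector $\et$ is obtained from a word with no self-overlaps,
an idea which goes back to~\cite{Cu}.

Section~\ref{Sec:Words} contains notation and a lemma on words.
In Section~\ref{Sec:Spatial} we derive the row isometry identity
from the definition of a spatial representation,
and draw three consequences from it.
Section~\ref{Sec:Same} contains the proof of the uniqueness theorem.
No result from the literature is used in these three sections,
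apart from basic integration theory.
For completeness, Section~\ref{Sec:Dep} shows that our lemmas
also suffice for Phillips's argument that the algebra depends on~$p.$
The list of conditions equivalent to spatiality
in Theorem~7.7 of~\cite{Ph} is a separate result,
which we neither use nor reprove.

Throughout, $d \geq 2$ is an integer and Banach spaces are complex.
We write $L (E)$ for the algebra of bounded operators on~$E.$
For a finite family $(\xi_i)_{i \in I}$ of vectors or scalars,
$\| (\xi_i)_{i \in I} \|_p$ is the $l^p$~norm
of the family of numbers $\| \xi_i \|.$

\section{Leavitt algebras and words}\label{Sec:Words}

This section fixes the algebraic notation,
which is essentially that of~\cite{Ph},
and proves the one combinatorial fact we need.

\begin{dfn}\label{D:Leavitt}
The \emph{Leavitt algebra} $L_d$ is the unital complex algebra
presented by generators $s_1, \ldots, s_d, t_1, \ldots, t_d$ and relations
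\begin{equation}\label{Eq:Rel}
t_j s_k = \delta_{j, k} \cdot 1
\quad (1 \leq j, k \leq d)
\andeqn
\sum_{j = 1}^d s_j t_j = 1.
\end{equation}
By a \emph{representation} of $L_d$ we mean a unital homomorphism
$L_d \to L (E),$ where $E$ is a nonzero Banach space.
\end{dfn}

\begin{ntn}\label{N:Words}
Let $W_n$ be the set of words of length $n$ in the letters $1, \ldots, d,$
and let $l (\af)$ denote the length of~$\af.$
For $\af = j_1 j_2 \cdots j_n,$ put
$s_{\af} = s_{j_1} s_{j_2} \cdots s_{j_n}$
and $t_{\af} = t_{j_n} \cdots t_{j_2} t_{j_1}.$
Both are $1$ for the empty word.
Then $s_{\af \bt} = s_{\af} s_{\bt}$ and $t_{\af \bt} = t_{\bt} t_{\af},$
and iterating the last relation in~(\ref{Eq:Rel}) gives
\begin{equation}\label{Eq:Sum}
\sum_{\af \in W_n} s_{\af} t_{\af} = 1.
\end{equation}
A set of words is \emph{prefix free}
if none of its members is an initial segment of another.
\end{ntn}

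\begin{lem}\label{L:Marker}
Let $N \geq 1,$ and let $\om$ be the word
consisting of $N$ letters~$1$ followed by one letter~$2.$
Then the words $\af \om,$ for $l (\af) \leq N,$
are distinct and form a prefix free set.
\end{lem}

\begin{proof}
Let $l (\af), l (\bt) \leq N,$
and suppose $\af \om$ is an initial segment of~$\bt \om.$
The letter of $\af \om$ in position $m = l (\af) + N + 1$ is~$2.$
If $l (\af) < l (\bt),$ then $l (\bt) < m \leq l (\bt) + N,$
so the letter of $\bt \om$ in position~$m$ is~$1,$ a contradiction.
Hence the lengths agree, and $\af = \bt.$
\end{proof}

\section{Spatial representations and row isometries}\label{Sec:Spatial}

Here we recall what spatial representations are,
and reduce all we need to know about them to a single norm identity.

\begin{dfn}[Definitions 6.4, 6.13, and~7.4 of~\cite{Ph}]\label{D:Spatial}
Let $p \in [1, \I]$ and let $(X, \mu)$ be a $\sigma$-finite measure space.
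Suppose given measurable sets $A, B \subset X,$
an isomorphism $S$ from the measurable subsets of~$A$
to those of~$B$ (as Boolean $\sigma$-algebras, modulo null sets),
and a measurable function $g$ on~$B$ with $| g | = 1.$
Let $S_*$ be the induced linear map on measurable functions,
which satisfies $S_* (\chi_C) = \chi_{S (C)}$
and preserves almost everywhere limits.
Let $h$ be the density of $\mu \circ S^{-1}$ with respect to $\mu |_B.$
An operator $s \in L (L^p (X, \mu))$ is the
\emph{spatial partial isometry} with system $(A, B, S, g)$ if,
for all~$\xi,$
\[
s \xi = g h^{1 / p} S_* (\xi |_A) \quad {\mbox{on $B$}}
\andeqn
s \xi = 0 \quad {\mbox{off $B.$}}
\]
(Read $h^{1 / p}$ as $1$ if $p = \I.$)
Its \emph{reverse} is the spatial partial isometry
with system $\big( B, A, S^{-1}, (S^{-1})_* (g)^{-1} \big).$

A representation $\rh \colon L_d \to L (L^p (X, \mu))$ is \emph{spatial}
if each $\rh (s_j)$ is a spatial partial isometry
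whose reverse is $\rh (t_j).$
\end{dfn}

\begin{exa}\label{E:lp}
On $l^p (\Nz),$ let $(\rh (t_j) \xi) (n) = \xi (d n + j - 1),$
and let $\rh (s_j) \xi$ take the value $\xi (n)$ at $d n + j - 1$
and vanish off the set $d \Nz + j - 1.$
This defines a spatial representation.
\end{exa}

The next definition is condition~(11) of Theorem~7.7 of~\cite{Ph},
written for a general Banach space.

\begin{dfn}\label{D:Row}
Let $p \in [1, \I].$
A representation $\rh \colon L_d \to L (E)$ is \emph{$p$-row isometric} if
for all $\xi_1, \ldots, \xi_d \in E$ we have
\[
\Big\| \sum_{j = 1}^d \rh (s_j) \xi_j \Big\|
  = \| (\xi_1, \ldots, \xi_d) \|_p.
\]
\end{dfn}

\begin{lem}\label{L:SpatialRow}
Let $p \in [1, \I].$
Every spatial representation $\rh \colon L_d \to L (L^p (X, \mu))$
is $p$-row isometric.
\end{lem}

\begin{proof}
A spatial partial isometry $s$ with system $(A, B, S, g)$
satisfies $\| s \xi \| = \| \chi_A \xi \|.$
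For simple~$\xi$ this holds because $S$ preserves disjointness
and $\int_{S (C)} h \, d \mu = \mu (C)$ for $C \subset A,$
and simple functions are dense.
In the same way, the reverse $t$ satisfies $\| t \xi \| = \| \chi_B \xi \|.$

Thus $\rh (s_j)$ and $\rh (t_j)$ are contractions,
and $t_j s_j = 1$ makes $\rh (s_j)$ an isometry.
Let $B_j$ be the set $B$ belonging to $\rh (s_j).$
The function $\rh (s_k) \xi_k$ vanishes off~$B_k.$
It also vanishes on $B_j$ for $j \neq k,$ since
$\| \chi_{B_j} \rh (s_k) \xi_k \| = \| \rh (t_j s_k) \xi_k \| = 0.$
So the functions $\rh (s_k) \xi_k$ have disjoint supports
and norms $\| \xi_k \|,$ which gives the identity.
\end{proof}

\begin{lem}\label{L:Row}
Let $p \in [1, \I]$
and let $\rh \colon L_d \to L (E)$ be a $p$-row isometric representation.
\begin{enumerate}
\item\label{L:Row-1}
If $P$ is a finite prefix free set of words
and $\xi_{\af} \in E$ for $\af \in P,$ then
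\[
\Big\| \sum_{\af \in P} \rh (s_{\af}) \xi_{\af} \Big\|
  = \| (\xi_{\af})_{\af \in P} \|_p.
\]
\item\label{L:Row-2}
For $n \geq 0$ and $\xi \in E,$ we have
$\| (\rh (t_{\af}) \xi)_{\af \in W_n} \|_p = \| \xi \|.$
In particular, $\| \rh (t_j) \| \leq 1.$
\item\label{L:Row-3}
For every $N \geq 1$ there is $\et \in E$ such that,
for all scalars $z_{\af},$
\[
\Big\| \sum_{l (\af) \leq N} z_{\af} \rh (s_{\af}) \et \Big\|
  = \| (z_{\af})_{l (\af) \leq N} \|_p.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We prove~(\ref{L:Row-1}) by induction on the greatest length of a word in~$P.$
It is trivial if $P$ is empty or contains the empty word,
which is then its only member.
Otherwise, the sets $P_j = \{ \bt \colon j \bt \in P \}$
are prefix free and have shorter words, and
\[
\sum_{\af \in P} \rh (s_{\af}) \xi_{\af}
 = \sum_{j = 1}^d \rh (s_j) \sum_{\bt \in P_j} \rh (s_{\bt}) \xi_{j \bt}.
\]
Apply Definition~\ref{D:Row} to the outer sum
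and the induction hypothesis to the inner ones.

For~(\ref{L:Row-2}),
take $P = W_n$ and $\xi_{\af} = \rh (t_{\af}) \xi$ in~(\ref{L:Row-1}),
and use~(\ref{Eq:Sum}).

For~(\ref{L:Row-3}),
let $\om$ be as in Lemma~\ref{L:Marker},
choose a unit vector $\et_0 \in E,$ and set $\et = \rh (s_{\om}) \et_0.$
The sum in question is $\sum_{\af} \rh (s_{\af \om}) (z_{\af} \et_0),$
to which~(\ref{L:Row-1}) applies.
\end{proof}

\section{All spatial representations give the same norm}\label{Sec:Same}

We now prove an inequality between the norms of two representations.
The uniqueness theorem will follow by symmetry.

\begin{prp}\label{P:Compare}
Let $p \in [1, \I],$ let $(X, \mu)$ be a measure space,
and let $F$ be a Banach space.
Let $\rh \colon L_d \to L (L^p (X, \mu))$ and $\ph \colon L_d \to L (F)$
be $p$-row isometric representations.
Then $\| \rh (a) \| \leq \| \ph (a) \|$ for all $a \in L_d.$
\end{prp}

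\begin{proof}
Let $G = L^p (X, \mu; F)$ be the space of $F$-valued $L^p$~functions,
and write $\xi \otimes \et$ for the function $x \mapsto \xi (x) \et.$
Let $\ps$ be the representation of $L_d$ on~$G$
given by $(\ps (a) f) (x) = \ph (a) f (x).$
Clearly $\| \ps (a) \| \leq \| \ph (a) \|.$

Fix $N \geq 2,$ and choose $\et \in F$
by applying Lemma~\ref{L:Row}(\ref{L:Row-3}) to~$\ph.$
For $0 \leq n \leq N,$ define $u_n \colon L^p (X, \mu) \to G$ by
\[
u_n \xi = \sum_{\af \in W_n} \rh (t_{\af}) \xi \otimes \ph (s_{\af}) \et.
\]
Splitting off the first letter of each word gives
\begin{equation}\label{Eq:Shift}
u_{n + 1} = \sum_{k = 1}^d \ps (s_k) u_n \rh (t_k)
\qquad (0 \leq n < N).
\end{equation}
Let $\ld = (\ld_0, \ldots, \ld_N)$ be any list of scalars.
By the choice of~$\et,$
the value of $\sum_n \ld_n u_n \xi$ at a point~$x$ has norm equal to
the $l^p$~norm of the numbers $\ld_{l (\af)} (\rh (t_{\af}) \xi) (x),$
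for $l (\af) \leq N.$
Taking the $L^p$~norm in~$x,$
and then applying Lemma~\ref{L:Row}(\ref{L:Row-2}) to each length, we get
\begin{equation}\label{Eq:Norm}
\Big\| \sum_{n = 0}^N \ld_n u_n \xi \Big\|
 = \big\| \big( \ld_{l (\af)} \rh (t_{\af}) \xi \big)_{l (\af) \leq N} \big\|_p
 = \| \ld \|_p \| \xi \|.
\end{equation}

For $0 \leq n < N,$ put $c_n = N^{- 1 / p}$ if $p < \I,$
and $c_n = \min (n, N - n) / \lfloor N / 2 \rfloor$ if $p = \I.$
Set
\[
v_N = \sum_{n = 0}^{N - 1} c_n u_n
\andeqn
w_N = \sum_{n = 0}^{N - 1} c_n u_{n + 1}.
\]
By~(\ref{Eq:Norm}), $v_N$ is an isometry,
and $\| v_N - w_N \|$ equals $(2 / N)^{1 / p}$ if $p < \I$
and $1 / \lfloor N / 2 \rfloor$ if $p = \I.$
By (\ref{Eq:Shift}) and~(\ref{Eq:Rel}), we have
$w_N \rh (s_j) = \ps (s_j) v_N$ and $\ps (t_j) w_N = v_N \rh (t_j).$
Writing $D_N (a) = v_N \rh (a) - \ps (a) v_N,$ we therefore have
\[
D_N (s_j) = (v_N - w_N) \rh (s_j)
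\andeqn
D_N (t_j) = \ps (t_j) (w_N - v_N).
\]
Both tend to $0$ in norm as $N \to \I.$
Since $D_N$ is linear and
\[
D_N (a b) = D_N (a) \rh (b) + \ps (a) D_N (b),
\]
it follows that $\| D_N (a) \| \to 0$ for every $a \in L_d.$
Now let $N \to \I$ in
\[
\| \rh (a) \| = \| v_N \rh (a) \|
  \leq \| \ps (a) v_N \| + \| D_N (a) \|
  \leq \| \ph (a) \| + \| D_N (a) \|.
\qedhere
\]
\end{proof}

\begin{thm}[Theorem~8.7 of~\cite{Ph}]\label{T:Main}
Let $d \geq 2$ and $p \in [1, \I].$
Suppose $\rh$ and $\ph$ are spatial representations of~$L_d$
on $L^p (X, \mu)$ and $L^p (Y, \nu),$
where $\mu$ and $\nu$ are $\sigma$-finite.
Then there is an isometric isomorphism of Banach algebras
$\overline{\rh (L_d)} \to \overline{\ph (L_d)}$
which sends $\rh (s_j)$ to $\ph (s_j)$ and $\rh (t_j)$ to $\ph (t_j)$
for all~$j.$
\end{thm}

\begin{proof}
Both representations are $p$-row isometric, by Lemma~\ref{L:SpatialRow}.
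Proposition~\ref{P:Compare}, applied in both directions,
gives $\| \rh (a) \| = \| \ph (a) \|$ for all $a \in L_d.$
So $\rh (a) \mapsto \ph (a)$ is a well defined isometric isomorphism
$\rh (L_d) \to \ph (L_d),$ and it extends to the closures.
\end{proof}

As in Definition~8.8 of~\cite{Ph},
we write $\OP{d}{p}$ for this Banach algebra.

\begin{rmk}\label{R:More}
The proof applies to any two $p$-row isometric representations
on $L^p$~spaces, whether or not the measures are $\sigma$-finite.
Every *-representation of $L_d$ (with $s_j^* = t_j$) on a Hilbert space
is $2$-row isometric,
so Cuntz's uniqueness theorem for finite~$d$ is a special case.
Moreover, since $F$ in Proposition~\ref{P:Compare} is arbitrary,
the norm of $\OP{d}{p}$ is the smallest one that comes from
a $p$-row isometric representation on any Banach space.
\end{rmk}

\section{Dependence on~$p$}\label{Sec:Dep}

The argument in this section is Phillips's
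(Lemma~9.1 and Theorem~9.2 of~\cite{Ph}),
with Lemma~\ref{L:Row} supplying the estimates.
It uses one classical fact:
for distinct $p_1, p_2 \in [1, \I),$
no closed subspace of $l^{p_2}$ is isomorphic to~$l^{p_1}$
(see the remark after Proposition~2.a.2 of~\cite{LT}).

\begin{thm}\label{T:Dep}
Let $d_1, d_2 \geq 2,$ and let $p_1, p_2 \in [1, \I)$ with $p_1 \neq p_2.$
Then every continuous homomorphism from $\OP{d_1}{p_1}$
to $L (l^{p_2}),$ or to $\OP{d_2}{p_2},$ is zero.
\end{thm}

\begin{proof}
By Theorem~\ref{T:Main} and Example~\ref{E:lp},
$\OP{d_2}{p_2}$ is a subalgebra of $L (l^{p_2}),$
so only the first target needs to be considered.
Write $p = p_1,$ let $q$ be the conjugate exponent,
and realize $\OP{d_1}{p}$ by a spatial representation~$\rh.$
For $n \geq 0,$ set $x_n = \rh (s_2^n s_1)$ and $y_n = \rh (t_1 t_2^n),$
so that $y_m x_n = \delta_{m, n} \cdot 1.$
Let $\ld$ and $\kappa$ denote finitely supported scalar sequences.
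The words $2 \cdots 2 1$ form a prefix free set,
so Lemma~\ref{L:Row}(\ref{L:Row-1}) gives
$\| \sum_n \ld_n x_n \| = \| \ld \|_p.$
Lemma~\ref{L:Row}(\ref{L:Row-2}) gives
$\| \rh (t_1) \xi \|^p + \| \rh (t_2) \xi \|^p \leq \| \xi \|^p.$
Iterating, we get $\sum_n \| y_n \xi \|^p \leq \| \xi \|^p,$
whence $\| \sum_n \kappa_n y_n \| \leq \| \kappa \|_q$
by H\"{o}lder's inequality.

Suppose $\pi \colon \OP{d_1}{p} \to L (l^{p_2})$
is a nonzero continuous homomorphism.
Take a unit vector $\zeta$ in the range of the idempotent $\pi (1),$
and set $T \ld = \pi ( \sum_n \ld_n x_n ) \zeta.$
Then $\| T \ld \| \leq \| \pi \| \| \ld \|_p.$
Given~$\ld,$ choose $\kappa$ with $\| \kappa \|_q = 1$
and $\sum_n \kappa_n \ld_n = \| \ld \|_p.$
Then $\pi ( \sum_n \kappa_n y_n ) T \ld = \| \ld \|_p \zeta,$
so $\| \ld \|_p \leq \| \pi \| \| T \ld \|.$
Thus $T$ extends to an isomorphism of $l^{p_1}$
onto a closed subspace of~$l^{p_2},$ which is impossible.
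\end{proof}

\end{document}
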